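# The Raman coupling function in disordered solids: the linear law and the blue shift of the boson peak from weak bonds in nearly isostatic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many glasses the Raman coupling function $C(\omega)$ is linear near the boson peak, and the Raman peak lies above the neutron one. We derive both properties from the equations of motion of harmonic networks whose distribution of spring constants has a finite density at zero. For dilute weak bonds on any backbone with a flat low-frequency spectrum, we prove that $C(\omega)$ is linear and then reaches a plateau. For a three-dimensional lattice with many components per site, near the isostatic point, we obtain $C(\omega)$ in closed form through the boson peak. Its shape has no adjustable parameter, and the ratio of the Raman to the neutron peak frequency tends to $1.252$. The blue shift is proportional to the static elastic modulus, which suggests an origin for its correlation with $T_g$.

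## I. Introduction

Light and neutrons probe the same vibrations of a glass with different weights. In the incoherent approximation the neutron intensity gives the density of states $g(\omega)$, while the Stokes Raman intensity is [1]

$$I_R\propto \frac{n(\omega,T)+1}{\omega}\,g(\omega)\,C(\omega),\tag{1}$$

with $n$ the Bose factor. The boson peak (BP) is the maximum of $g/\omega^2$ for neutrons and of $gC/\omega^2$ for light.

By comparing the two spectra, Fontana *et al.* [2] found that $C(\omega)$ is linear near the BP and levels off above it. They also found that the Raman peak is blue shifted by an amount that grows with the glass transition temperature $T_g$, a correlation which they left unexplained. Surovtsev and Sokolov [3] had found $C\propto\omega/\omega_{BP}+B$ in eleven glasses, with a superlinear decrease at lower frequency in several of them. A linear law has recently been reported for glycerol as well [4].

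The classical models give a constant for localized modes [1] and $\omega^2$ for weakly damped sound waves [5]. A linear term has been obtained by assuming quasilocal or diffusive eigenvectors [3,6]. Schmid and Schirmacher [7] reproduced measured spectra by combining self-consistent heterogeneous elasticity with a model correlation function of the Pockels constants. A Comment on their work pointed out that scattering due to mechanical disorder was omitted. The recent theory of the linear infrared coupling [4] also uses a parametrized coupling spectrum. We know of no controlled derivation of the linear Raman law from a microscopic dynamical matrix.

The purpose of this paper is to give such a derivation, and to calculate the slope, the plateau and the blue shift. The mechanism is the following. An isostatic network resists the stretching of a pair of atoms with a dynamic stiffness proportional to $\omega$. Bonds softer than this are stretched freely and scatter light, while stiffer bonds hardly stretch. If the stiffness distribution is flat near zero, the number of active bonds grows as $\omega$.

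We build on the known mechanics of nearly isostatic networks, developed by effective medium [8–10] and random matrix [11–13] methods. Broad stiffness distributions were treated in Ref. [10], and networks of strong and weak springs in Ref. [14]. The new results concern the Raman coupling.

## II. Models

### A. Spectra

We consider $N$ degrees of freedom with unit masses. Bond $b$ has elongation $v_b\cdot u$ and stiffness $k_b\ge0$, and it contributes $k_bv_bv_b^T$ to the dynamical matrix $H$. It changes the measured component of the polarizability by $p_b\,v_b\cdot u$. Put $f=\sum_bp_bv_b$, and let $\psi_i$, $\omega_i$ be the normalized modes and their frequencies. Then

$$g=\frac1N\,\mathbb E\sum_i\delta(\omega-\omega_i),\qquad gC=\frac1N\,\mathbb E\sum_i(f\cdot\psi_i)^2\,\delta(\omega-\omega_i),\tag{2}$$

where $\mathbb E$ is the disorder average. We use the transforms

$$G(z)=\int\frac{g\,d\omega}{\omega^2-z},\qquad \chi(z)=\int\frac{gC\,d\omega}{\omega^2-z}=\frac1N\,\mathbb E\,f^T(H-z)^{-1}f .\tag{3}$$

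Thus $g=(2\omega/\pi)\,\mathrm{Im}\,G$ and $gC=(2\omega/\pi)\,\mathrm{Im}\,\chi$ at $z=\omega^2+i0$.

Pointwise convergence of such transforms for all $z<0$ implies convergence of the spectra against continuous test functions of compact support. This is the standard continuity theorem for Stieltjes transforms.

### B. Dilute weak bonds on a backbone

Let $H_0\ge0$ be any Raman-inactive backbone. Choose $M$ candidate pairs with $\sum_bv_bv_b^T\le D$. Each pair independently carries a bond with probability $c$, so there are $\eta=cM/N$ bonds per degree of freedom.

A bond has a random stiffness of mean $\bar k$, with the same law for all pairs. Its coefficient $p_b$ is independent of the stiffness, with $\mathbb Ep_b^2=w_b\le w$. Empty pairs have $k_b=p_b=0$. We allow either of two situations:

* **Electrical disorder.** The $p_b$ have zero mean.
* **Mechanical disorder.** The backbone is a periodic Bravais lattice, the set of pairs is translation invariant, and the $p_b$ of a bond depends only on its lattice vector.

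Write $G_0=(H_0+s)^{-1}$ and $\Gamma_b(s)=v_b^TG_0v_b$. Let $\langle\cdot\rangle$ be the average over candidate pairs.

**Lemma 1.** *For $s>0$ and $h=c\bar kD/s$,*

$$\frac{\mathrm{Tr}\,G_0}{N(1+h)}\le G(-s)\le\frac{\mathrm{Tr}\,G_0}{N},\tag{4}$$

$$\left|\frac{\chi(-s)}{\eta}-\Big\langle w_b\,\mathbb E_k\frac{\Gamma_b}{1+k\Gamma_b}\Big\rangle\right|\le w\,(c+2h)\,\langle\Gamma_b\rangle ,\tag{5}$$

*where $\mathbb E_k$ averages over the stiffness of an occupied pair.*

*Proof.* Put $\mathsf G=(H+s)^{-1}$. The matrix inverse is decreasing and convex, so

$$G_0\ge\mathbb E\,\mathsf G\ge(H_0+s+c\bar kD)^{-1}\ge G_0/(1+h).$$

This gives (4).

Let $V$ have columns $v_b$, and let $K=\mathrm{diag}(k_b)$. Split $V^TG_0V=\Gamma_d+O$ into its diagonal and off-diagonal parts. Set $q_b=p_b/(1+k_b\Gamma_b)$ and $u=G_0Vq$. Then $(H+s)u=f+r$, with $r=VKOq$. Hence $f^T\mathsf Gf=f\cdot u-u\cdot r+r^T\mathsf Gr$, that is,

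$$f^T\mathsf Gf=p^T\Gamma_dq+q^TOq-(Oq)^T\big(K-KV^T\mathsf GVK\big)(Oq).\tag{6}$$

The mean of the first term is the main term of (5).

The $q_b$ are independent. Their means satisfy $\bar q_b^{\,2}\le c^2w$, and their variances are at most $cw$. In both situations $\sum_b\bar q_bv_b=0$: either $\bar q_b=0$, or $\bar q_b$ is constant on the translates of a pair, whose vectors $v_b$ sum to zero. Therefore $(O\bar q)_b=-\Gamma_b\bar q_b$, and

$$|\mathbb E\,q^TOq|=\sum_b\Gamma_b\bar q_b^{\,2}\le c^2w\sum_b\Gamma_b .$$

Since $VKV^T\le H+s$, the bracketed matrix in (6) lies between $0$ and $K$. Moreover $\sum_{b'}O_{bb'}^2\le D|G_0v_b|^2\le D\Gamma_b/s$, and $\Gamma_b\le D/s$. Thus

$$\mathbb E(Oq)_b^2\le c^2w\Gamma_b^2+cwD\Gamma_b/s\le2cwD\Gamma_b/s .$$

The variable $(Oq)_b$ is independent of $k_b$, whose mean is $c\bar k$. So the mean of the last term of (6) is at most $2cwh\sum_b\Gamma_b$ in modulus. Dividing by $cM$ gives (5). ∎

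### C. A lattice with many components per site

To reach the BP itself we use a second network, in which the weak bonds need not be dilute. Each site of a periodic cubic lattice of side $L$ carries a displacement $u_r\in\mathbb R^m$. Each edge $e=(r,r')$ carries $O(m)$ bonds with elongations $a_j\cdot(u_r-u_{r'})$. The $a_j$ are independent centred Gaussian vectors of covariance $\mathbb 1/m$.

Every edge has the same list of stiffnesses $k_j\in[0,1]$ and bounded coefficients $p_j$. Entries with $k_j=0$ describe polarizable pairs that are not bonded. As $m\to\infty$, we assume that the sums over one edge converge weakly:

$$\frac3m\sum_{k_j>0}\delta_{k_j}\to\nu,\qquad \frac3m\sum_jp_j^2\,\delta_{k_j}\to\sigma .$$

Here $\nu$ is a measure on $(0,1]$ of mass $1+\delta$. This mass is the number of springs per degree of freedom, so $\delta>0$ measures the distance from the isostatic point. The measure $\sigma$ is the Raman weight per degree of freedom, resolved in stiffness.

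Let $\Delta_q=2\sum_{i=1}^3(1-\cos q_i)$, and let $\langle\cdot\rangle_q$ be the Brillouin zone average.

**Lemma 2.** *In the limit $m\to\infty$ followed by $L\to\infty$, for $z\notin[0,\infty)$,*

$$G=\Big\langle\frac1{\kappa\Delta_q-z}\Big\rangle_q,\qquad \kappa=\frac y3\int\frac{k\,d\nu}{k+y},\tag{7}$$

$$1+zG=\int\frac{k\,d\nu}{k+y},\qquad \chi=\int\frac{d\sigma}{k+y}.\tag{8}$$

*The function $y(z)$ is analytic, with $\mathrm{Im}\,y<0$ for $\mathrm{Im}\,z>0$. For $z<0$ it is the unique positive solution of these equations.*

Equations (7) and the first of (8) have the usual effective medium form [8,10]. Here they are exact, by an argument of Marchenko–Pastur type [11].

*Proof.* Fix $L$ and $z=-s<0$. Let $E_e$ be the matrix of the form $|u_r-u_{r'}|^2$, and put $\Delta=\sum_eE_e$ and $\Gamma_e=m^{-1}\mathrm{Tr}\,E_e\mathsf G$.

Removing or resampling one bond changes $\mathsf G$ by a matrix of rank at most two and norm at most $2/s$. It therefore changes $\Gamma_e$ by $O(1/m)$, and the Efron–Stein inequality gives $\mathrm{Var}\,\Gamma_e=O(1/m)$. By symmetry, $\Gamma=\mathbb E\Gamma_e$ is the same on all edges.

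Let $\mathsf G_j$ be the resolvent without bond $j$. For a deterministic matrix $Q$ of bounded norm, the Sherman–Morrison formula gives

$$\mathrm{Tr}\,QH\mathsf G=\sum_j\frac{k_j\,v_j^T\mathsf G_jQv_j}{1+k_j\,v_j^T\mathsf G_jv_j}.$$

The Gaussian vector $v_j$ has covariance $E_e/m$ and is independent of $\mathsf G_j$. Each quadratic form therefore equals its conditional mean up to $O(m^{-1/2})$ in root mean square. Replacing $\mathsf G_j$ by $\mathsf G$ in these means costs $O(1/m)$, and all denominators are at least one. Using $(H+s)\mathsf G=1$, we obtain

$$\frac1m\,\mathbb E\,\mathrm{Tr}\,Q(\kappa\Delta+s)\mathsf G=\frac1m\mathrm{Tr}\,Q+o(1),\qquad\kappa=\frac13\int\frac{k\,d\nu}{1+k\Gamma}.$$

Take $Q=(\kappa\Delta+s)^{-1}$, and then $Q=\Delta(\kappa\Delta+s)^{-1}$. Along any convergent subsequence, the first choice gives $G$ in (7). The second gives $3\Gamma=\langle\Delta_q/(\kappa\Delta_q+s)\rangle_q>0$. With $y=1/\Gamma$, multiplication by $\kappa$ gives the first equation of (8).

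The matrix $H$ is invariant under $a_j\to-a_j$, so all terms of $\chi$ involving two different bonds vanish exactly. No electrical disorder is needed for this. The diagonal terms tend to $p_j^2\Gamma/(1+k_j\Gamma)$, which gives $\chi$.

The equation for $y$ is

$$\Psi(y)\equiv\Big\langle\frac{\kappa\Delta_q}{\kappa\Delta_q+s}\Big\rangle_q-\int\frac{k\,d\nu}{k+y}=0 .$$

Since $\kappa$ increases with $y$, the function $\Psi$ increases strictly. It is negative for small $y$ and positive for large $y$. The root is thus unique, the whole sequence converges, and the root also converges as $L\to\infty$.

Finally, $G$, $\chi$ and $\Gamma$ are Stieltjes transforms of positive measures. For $\mathrm{Im}\,z>0$ we therefore have $\mathrm{Im}\,y<0$ and $\mathrm{Im}\,\kappa<0$. No denominator vanishes, and the equations extend by analytic continuation. ∎

## III. Results and discussion

### A. Why weak bonds are needed

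Two elementary constraints hold for every network in which the bonds scatter incoherently. By this we mean that $(f\cdot\psi_i)^2$ in (2) can be replaced by $\sum_bw_b(v_b\cdot\psi_i)^2$.

**Proposition 3.**

*(a) If $H=\sum_bk_bv_bv_b^T$ and $r_1\le w_b/k_b\le r_2$, then $r_1\omega^2\le C(\omega)\le r_2\omega^2$.*

*(b) Suppose that the $w_b$ are fixed, and that each active bond has, given all other variables, a stiffness density at most $P_{\max}$. Then $gC\le2\omega P_{\max}N^{-1}\sum_bw_b$.*

*Proof.* Part (a) follows from $\sum_bk_b(v_b\cdot\psi_i)^2=\omega_i^2$.

Part (b) is spectral averaging in the sense of Birman and Solomyak [15]. The eigenvalues $\lambda_i=\omega_i^2$ satisfy $\partial\lambda_i/\partial k_b=(v_b\cdot\psi_i)^2$. As $k_b$ grows, they sweep intervals with disjoint interiors, by interlacing. Hence, for any test function $\phi\ge0$,

$$\int dk_b\sum_i(v_b\cdot\psi_i)^2\phi(\lambda_i)\le\int\phi(\lambda)\,d\lambda .$$

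Multiply by $w_bP_{\max}/N$, sum over $b$, and use $d\lambda=2\omega\,d\omega$. ∎

By (a), a law $C\propto\omega$ over one decade requires $w_b/k_b$ to vary by at least one decade. By (b), where $g$ is flat, a bounded stiffness density can give at most a linear coupling. We now show that isostatic networks attain this order.

### B. The linear law and the plateau

Consider a sequence of the networks of Sec. II B, with $D$ and $w$ bounded, and a frequency scale $\Omega\to0$ such that $c/\Omega\to0$. The stiffnesses are $k=\Omega\xi$, where $\xi$ has a fixed law $\mu$ with finite mean.

We assume that the backbone spectrum is flat on this scale, both in total and when projected on the candidate pairs. That is, for some $g_0>0$ and each $s>0$,

$$\frac\Omega N\mathrm{Tr}(H_0+\Omega^2s)^{-1}\to\frac{\pi g_0}{2\sqrt s},\qquad\Big\langle\Big|\Omega\,\Gamma_b(\Omega^2s)-\frac{A_b}{\sqrt s}\Big|\Big\rangle\to0 .\tag{9}$$

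The constants $A_b$ lie in a fixed compact subset of $(0,\infty)$, and $(w_b,A_b)$ has a limiting distribution over the pairs.

**Theorem 4.** *At $\omega=\Omega x$, we have $g\to g_0$ and*

$$\frac{gC}\eta\to\frac2\pi\Big\langle w_b\int d\mu(\xi)\,\frac{A_bx^2}{x^2+A_b^2\xi^2}\Big\rangle ,\tag{10}$$

*both after integration over any bounded interval of $x$. If $\mu$ has a density $P$ that is continuous and positive at zero, the limiting coupling function satisfies*

$$C\simeq\frac{\sigma_0}{g_0}\,\omega\quad(x\ll1),\qquad C\simeq\frac{2\eta\langle w_bA_b\rangle}{\pi g_0}\quad(x\gg1).\tag{11}$$

*Here $\sigma_0=\eta\langle w_b\rangle P(0)/\Omega$ is the Raman weight per unit stiffness at $k=0$.*

*Proof.* Apply Lemma 1 at $z=-\Omega^2s$, where $h=O(c/\Omega)\to0$. Equations (4) and (9) show that $g\to g_0$. The function $\Gamma/(1+k\Gamma)$ is 1-Lipschitz in $\Gamma\ge0$, so (5) and (9) give

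$$\frac{\Omega\,\chi(-\Omega^2s)}\eta\to\Big\langle w_b\int d\mu(\xi)\,\frac{A_b}{\sqrt s+A_b\xi}\Big\rangle .$$

This is the transform of (10), because

$$\frac2\pi\int_0^\infty\frac{Ax^2}{x^2+A^2\xi^2}\,\frac{dx}{x^2+s}=\frac A{\sqrt s+A\xi}.$$

The continuity theorem now gives (10). As $x\to0$, the substitution $\xi=x\xi'/A_b$ shows that the inner integral in (10) is asymptotic to $\pi P(0)x/2$. As $x\to\infty$, it tends to $A_b$. ∎

The product $gC=\sigma_0\omega$ in the linear range contains no property of the backbone. When $P$ is largest at zero, it is exactly half the bound of Proposition 3(b).

The hypotheses are met by an ordinary three-dimensional central-force solid. Take the simple cubic lattice with unit nearest-neighbour springs, and place the weak bonds on face diagonals. This is the three-dimensional analogue of the network of Ref. [9]. The backbone is Raman inactive because its bond vectors sum to zero in each direction.

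The backbone separates into independent chains, each with local resolvent $[s(s+4)]^{-1/2}$. A diagonal involves four different chains, each with squared amplitude $1/2$. For $L\to\infty$, therefore, $\Gamma_b=2[s(s+4)]^{-1/2}$. So (9) holds with $A_b=1$ and $g_0=1/\pi$. For stiffnesses uniform on $[0,k_0]$, Eq. (10) becomes

$$C(\omega)=2\eta\langle w_b\rangle\,\frac\omega{k_0}\arctan\frac{k_0}\omega .\tag{12}$$

This is a linear rise followed by a plateau, as observed in silica [2].

For this lattice there is also a converse. For general $\mu$, the limit is $C\propto x^2\int d\mu/(x^2+\xi^2)$. By Karamata's theorem for Stieltjes transforms [16], for $0\le\beta<2$,

$$C\sim\text{const}\cdot x^\beta\ \ (x\to0)\quad\Longleftrightarrow\quad\mu([0,\xi])\sim\text{const}\cdot\xi^\beta\ \ (\xi\to0).$$

Linearity is thus equivalent to a finite, nonzero mean density of stiffnesses at zero.

### C. The coupling function through the boson peak

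Theorem 4 concerns frequencies at which $g$ is already flat. We now use the lattice of Sec. II C to cover the peak. Define

$$S(y)=\int\frac{d\nu}{k+y},\qquad2y_*S(y_*)=\delta,\qquad\Lambda=S(y_*),\qquad\theta=\frac{y_*}\Lambda\int\frac{d\nu}{(k+y_*)^2}.$$

For $\delta<2$ the root $y_*$ exists and is unique, since $yS(y)$ increases from $0$ to $1+\delta$. Let $W_0=\langle1/\Delta_q\rangle_q\approx0.2527$ be Watson's integral, and put $\gamma=3W_0$. Set

$$\omega_*=y_*\sqrt{\Lambda/\gamma},\qquad g_0=\frac2\pi\sqrt{\gamma\Lambda},\qquad x=\frac\omega{\omega_*},\qquad\epsilon=(\theta+\delta^{1/2})^{1/2},$$

$$t(x)=1+\sqrt{1-x^2}\ \ (x\le1),\qquad t(x)=1-i\sqrt{x^2-1}\ \ (x\ge1).$$

**Theorem 5.** *Fix $R\ge2$. For sufficiently small $\epsilon$, the spectra have densities on $0<x\le R$, and almost everywhere in this range*

$$g=\frac{g_0}x\big[\,|\mathrm{Im}\,t|+O(\epsilon)\big],\qquad C=\big[1+O(\epsilon)\big]\frac{\omega^2}\Lambda\int\frac{d\sigma(k)}{|k+y_*t|^2}.\tag{13}$$

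*The constants depend only on $R$, and not on $\nu$ or $\sigma$.*

*Proof.* Put $X=z/\omega_*^2$ and $\tau=y/y_*$, and let $\mathcal K=\{\mathrm{Re}\,\tau\ge1/2,\ |\tau|\le R+3\}$.

*Step 1: an approximate quadratic equation.* For $\tau\in\mathcal K$, the quantity $|k+y|$ is comparable to $k+y_*$, uniformly in $k\ge0$. Hence

$$S(y)=\Lambda[1+O(\theta)],\qquad\int\frac{k\,d\nu}{|k+y|^2}=\mathrm{Re}\,S-\mathrm{Re}\,y\int\frac{d\nu}{|k+y|^2}=\Lambda[1+O(\theta)].\tag{14}$$

Let $W(\zeta)=\langle(\Delta_q-\zeta)^{-1}\rangle_q$. Because of the square-root band edge in three dimensions, $W(\zeta)=W_0+O(|\zeta|^{1/2})$ uniformly off the positive axis. With $\zeta=z/\kappa$, Eqs. (7) and (8) read

$$\zeta W(\zeta)=\delta-yS(y),\qquad\kappa=\frac y3\,[1+\delta-yS(y)].$$

For $|X|\le R^2$ we have

$$yS=\frac{\delta\tau}2[1+O(\theta)],\qquad\zeta=\frac{\delta X}{2W_0\tau}[1+O(\delta)].$$

So $X/\tau=2-\tau+O(\epsilon^2)$. With $\rho=\sqrt{1-X}$ on the principal branch, there is a constant $a=a(R)$ such that

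$$|\tau-1-\rho|\,|\tau-1+\rho|\le a^2\epsilon^2\qquad\text{whenever }\tau\in\mathcal K.\tag{15}$$

*Step 2: choice of the root.* Let $U$ be the connected set defined by $|X|\le R^2$, $X\notin[0,\infty)$ and $|\rho|\ge2a\epsilon$. The point $1+\rho$ lies at distance at least $1/2$ from the boundary of $\mathcal K$.

If $|\tau-1-\rho|\le a\epsilon$ at a point of $U$, then $|\tau-1+\rho|\ge3a\epsilon$. Inequality (15) then improves the first bound to $a\epsilon/3$. The subset of $U$ where $|\tau-1-\rho|\le a\epsilon$ is therefore both open and closed.

This subset contains $X=-1$. Indeed, the expansion of Step 1 shows that $\Psi$ changes sign between $\tau=1+\sqrt2-a\epsilon$ and $\tau=1+\sqrt2+a\epsilon$, and its positive root is unique. So the subset is all of $U$.

It remains to treat the nonreal points with $|\rho|<2a\epsilon$. Join such a point to $U$ along the ray from $X=1$. On this segment, (15) gives $|\tau-1|^2\le5a^2\epsilon^2$ as long as $\tau\in\mathcal K$. By continuity, $\tau$ cannot leave $\mathcal K$. Thus $\tau=1+\rho+O(\epsilon)$ throughout.

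*Step 3: the real axis.* The functions $G=W(\zeta)/\kappa$ and $\chi$ are bounded in this domain. The spectra therefore have densities given by boundary values, and $y=y_*[t+O(\epsilon)]$ at $z=\omega^2+i0$. The imaginary parts of (8) are

$$\omega^2\,\mathrm{Im}\,G=|\mathrm{Im}\,y|\int\frac{k\,d\nu}{|k+y|^2},\qquad\mathrm{Im}\,\chi=|\mathrm{Im}\,y|\int\frac{d\sigma}{|k+y|^2}.\tag{16}$$

Here $\mathrm{Im}\,y\neq0$. Otherwise $\kappa$ would be positive and $\zeta$ would lie inside the band, giving $\mathrm{Im}\,G>0$, which contradicts (16).

The first equation of (16), together with (14), gives $g$. The ratio of the two equations gives $C$, because $|k+y|=|k+y_*t|\,[1+O(\epsilon)]$ uniformly in $k\ge0$. ∎

### D. The universal curve and the blue shift

**Corollary 6.** *Let $\nu=(1+\delta)\nu_0$, where $\nu_0$ is any fixed probability law on $(0,1]$ with a density that is continuous and positive at zero. Let $\sigma=w\nu$, and put $\sigma_0=w\nu_0'(0)$ and $C_0=\sigma_0y_*/\gamma$. As $\delta\to0$, the following hold.*

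*(a) $C/C_0\to F(x)$ uniformly on bounded ranges of $x$, where*

$$F(x)=\begin{cases}1-\sqrt{1-x^2},&x\le1,\\[4pt]\dfrac{x^2\arccos(1/x)}{\sqrt{x^2-1}},&x\ge1.\end{cases}\tag{17}$$

*(b) On the whole range $x>1$, the slope $F'$ increases only from $4/3$ to $\pi/2$.*

*(c) In any fixed window $1/R\le x\le R$, with $R\ge2$, the neutron and Raman peak frequencies satisfy*

$$\frac{\omega_N}{\omega_*}\to\sqrt{\frac32},\qquad\frac{\omega_R}{\omega_*}\to\frac1{\cos\varphi_0}\approx1.533,\qquad\frac{\omega_R}{\omega_N}\to1.252\ldots,\tag{18}$$

*where $\varphi_0\approx0.8603$ is the root of $\varphi\tan\varphi=1$ in $(0,\pi/2)$.*

*(d) With $v$ the sound velocity and $\ell$ the lattice spacing,*

$$\omega_R-\omega_N\simeq0.959\;g_0\,v^2/\ell^2 .\tag{19}$$

*Proof.* (a) We have $\Lambda\sim\nu_0'(0)\ln(1/\delta)$ and $\theta\sim1/\ln(1/\delta)$, so $\epsilon\to0$. The substitution $k=y_*\xi$ in (13) gives

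$$\frac C{C_0}\to x^2\int_0^\infty\frac{d\xi}{|\xi+t|^2}.$$

The integral equals $1/t$ for $x\le1$, and $\arccos(1/x)/\sqrt{x^2-1}$ for $x\ge1$.

(b) Put $x=1/\cos\varphi$. Then

$$F=\frac{2\varphi}{\sin2\varphi},\qquad F'(x)=\frac{\sin\varphi\cos\varphi-\varphi\cos2\varphi}{\sin^3\varphi}.$$

The numerator and denominator of $F'$ vanish at $\varphi=0$. The ratio of their derivatives is $4\varphi/(3\sin\varphi)$, which increases. By the monotone form of l'Hôpital's rule, $F'$ increases. Its limits at $\varphi=0$ and $\varphi=\pi/2$ are $4/3$ and $\pi/2$.

(c) After normalization, the reduced spectra converge uniformly in the window. Their limits vanish for $x<1$, and for $x\ge1$ they are

$$g/\omega^2\propto\sin\varphi\cos^2\varphi,\qquad gC/\omega^2\propto\varphi\cos\varphi .$$

Each has a unique maximum, at $\tan^2\varphi=1/2$ and at $\varphi\tan\varphi=1$ respectively.

(d) As $z\to0^-$, Eqs. (7) and (8) give $v^2/\ell^2=\kappa=y/3\simeq2y_*/3$. The definitions of $\omega_*$ and $g_0$ then give

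$$\omega_*\simeq\frac{\pi g_0}{4W_0}\,\frac{v^2}{\ell^2}.$$

Finally, $\omega_R-\omega_N\simeq0.3086\,\omega_*$ by (18). ∎

The coupling function is therefore quadratic at low frequency. From $0.82\,\omega_N$ upwards, a range that contains both peaks, its slope stays within $9\%$ of a single value. The neutron maximum is a true excess of modes: by (13), it exceeds the Debye level $\omega^2\ell^3/(2\pi^2v^3)$ by a factor of order $\delta^{-1/2}$.

The convergence in Corollary 6 is logarithmic. It can be much faster for a stiff backbone ($k=1$) with $\eta$ weak bonds per degree of freedom, uniform on $[0,k_0]$, since then $\theta=O(\delta+\eta/k_0)$. If the weak bonds carry the Raman weight, with $\sigma_0=w\eta/k_0$ and $\xi_0=k_0/y_*$, Eq. (13) gives for $x\ge1$

$$C\simeq C_0\,\frac{x^2}{\sqrt{x^2-1}}\,\arctan\frac{\xi_0\sqrt{x^2-1}}{x^2+\xi_0}.\tag{20}$$

For large $\xi_0$, this follows the curve (17) through the BP and reaches the plateau $C_0\xi_0$ at $x\gg\xi_0$.

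### E. Relation to the measurements

The constant in the empirical law of Ref. [3] also has a place in (13). Unbonded polarizable pairs, of total weight $b_0\sigma_0y_*$, add $C_0b_0x^2/|t|^2$ to $C$. Since $|t|=x$ for $x\ge1$, this term is exactly constant there, but it vanishes as $\omega^2$ at low frequency. The tangent at the neutron peak becomes

$$C\propto\frac\omega{\omega_N}+B,\qquad B\approx\frac{b_0-0.389}{1.694}.$$

A positive intercept is thus compatible with $C(0)=0$ and with the superlinear decrease reported in Ref. [3]. The theory does not select the observed values $B\approx0$ and $B\approx0.5$. A positive $b_0$ reduces the blue shift.

Equation (19) makes the blue shift proportional to the static modulus, with a coefficient set by the plateau height of $g$. In elastic models of the glass transition, the activation barrier is proportional to the shear modulus times a molecular volume [17]. If that relation is accepted, the shift is proportional to $T_g$ among glasses with comparable $g_0$, masses and spacings. The trend noticed in Ref. [2] would then arise because one modulus controls both the vibrations and the barriers. This last step is an interpretation and is not part of what we have proved.

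The results apply to harmonic networks without prestress and with nonnegative stiffnesses. Theorem 4 holds for ordinary three-component displacements, but only where $g$ is flat. Theorem 5 covers the peak, but requires many components per site and proximity to the isostatic point.

We have made no fit to data, and the limiting curve should not be expected to describe every glass quantitatively. Measured peaks are broader than the limiting one, and the linear range extends down to about $0.5\,\omega_N$ [3]. In silica, with peaks near 33 and 50 cm$^{-1}$, the shift exceeds (18). The mechanism can be tested in atomistic models, where $\sigma_0$ can be obtained from the bond statistics and compared with $gC/\omega$ through Eq. (11).

## References

[1] R. Shuker and R. W. Gammon, Phys. Rev. Lett. **25**, 222 (1970).

[2] A. Fontana, F. Rossi, G. Viliani, S. Caponi, and E. Fabiani, arXiv:cond-mat/0602495 (2006).

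[3] N. V. Surovtsev and A. P. Sokolov, Phys. Rev. B **66**, 054205 (2002).

[4] T. Mori *et al.*, arXiv:2602.07417 (2026).

[5] A. J. Martin and W. Brenig, Phys. Status Solidi B **64**, 163 (1974).

[6] V. N. Novikov, E. Duval, A. Kisliuk, and A. P. Sokolov, J. Chem. Phys. **102**, 4691 (1995).

[7] B. Schmid and W. Schirmacher, Phys. Rev. Lett. **100**, 137402 (2008), and the subsequent Comment in the same journal.

[8] M. Wyart, Europhys. Lett. **89**, 64001 (2010); G. Düring, E. Lerner, and M. Wyart, Soft Matter **9**, 146 (2013).

[9] X. Mao, N. Xu, and T. C. Lubensky, Phys. Rev. Lett. **104**, 085504 (2010).

[10] E. DeGiuli, E. Lerner, C. Brito, and M. Wyart, Proc. Natl. Acad. Sci. USA **111**, 17054 (2014).

[11] V. A. Marchenko and L. A. Pastur, Math. USSR Sb. **1**, 457 (1967).

[12] G. Parisi, arXiv:1401.4413 (2014).

[13] D. A. Conyuh and Y. M. Beltukov, Phys. Rev. B **103**, 104204 (2021).

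[14] L. Yan, G. Düring, and M. Wyart, Proc. Natl. Acad. Sci. USA **110**, 6307 (2013).

[15] B. Simon, Proc. Am. Math. Soc. **126**, 1409 (1998), and the work of M. Sh. Birman and M. Z. Solomyak cited there.

[16] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Sec. 1.7.

[17] J. C. Dyre, Rev. Mod. Phys. **78**, 953 (2006).
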